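\documentclass{amsart}
\usepackage{amssymb}

\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{}{ }{\thmnumber{#2. }\thmname{#1}.}
\numberwithin{equation}{subsection}
\theoremstyle{numfirst}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\swk}{\mathrm{sw}_{\mathrm{K}}}
\newcommand{\swas}{\mathrm{sw}_{\mathrm{AS}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Kato's conductor for torsors and semistable reduction}
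\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with arbitrary residue field. We extend Kato's Swan conductor from Galois characters to torsors under reductive groups, and more generally to the $K$-points of quotient stacks in geometric invariant theory. Up to a factor independent of $K$, it agrees with the infimum of the Abbes--Saito conductors of the extensions giving semistable reduction, and with the pole order of a minimal model. In particular, the conductor of a torsor vanishes exactly when the torsor is tame, and it is otherwise bounded away from zero.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $A$, normalized valuation $v$, and residue field of characteristic $p>0$. There are two standard measures of wild ramification over $K$. Kato's \cite{Kato} applies to a Galois character. It asks how close to $1$ a unit in an extension of $K$ must be to be a norm from the field the character cuts out. That of Abbes and Saito \cite{AS} applies to any finite separable extension. The two agree on characters \cite{KS}. Borger \cite{B1,B2} showed that the non-logarithmic form of the first can be computed after a generic extension with perfect residue field, and Saito \cite{Saito} has proved a result of the same kind for the second.

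When the residue field is imperfect, however, Galois representations are far from the only wild objects. There are wild division algebras, wild quadratic forms, and wild forms of exceptional groups. A torsor under a connected reductive group has no preferred splitting field, and perfecting the residue field makes it tame. Kato's theory sees it only through its cohomological invariants. The same difficulty arises for semistable reduction, where there is usually no smallest extension that works.

The tame case is well developed. Tame torsors are studied in \cite{Gille}. Semistable reduction over a root stack is known for tame stacks \cite{BV}, for good moduli spaces, and for reductive gerbes with tame Weyl group \cite{BIS}. In the wild case there are results for Brauer classes \cite{Kato,Yam,BN}. The purpose of this paper is to define both conductors for all these objects and to compare them, with no restriction on $p$ or on the residue field.

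Let $X$ be an affine scheme of finite type with an action of $\GL_n$ over a noetherian ring $R$, and suppose $A$ is an $R$-algebra. Say that an extension $L$ of $K$ \emph{reduces} a point $w\in X(K)$ if the orbit $\GL_n(L)w$ contains an integral point. Suppose some finite extension reduces $w$. For example, $X$ can be an invariant affine open subset of the space of semistable hypersurfaces. We attach three numbers to $w$.
\begin{itemize}
\item The \emph{Kato conductor} $\swk(w)$ is the infimum of the $r\geq0$ with the following property. For every extension $L$ of $K$ and every $x\in L$ with $v(x)>r$, the unit $1+x$ is a product of norms from finite separable extensions of $L$ that reduce $w$.
\item The \emph{Abbes--Saito conductor} $\swas(w)$ is the infimum, over the finite separable extensions $E/K$ that reduce $w$, of the largest logarithmic ramification break of $E/K$.
\item The \emph{pole order} $d(w)$ is the least order of pole of a point $\tau\gamma w$, in fixed coordinates on $X$. Here $\gamma\in\GL_n(K)$, and $\tau$ is a diagonal matrix of fractional powers of a uniformizer (see \ref{coords}).
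\end{itemize}

\begin{thmA}
There is a constant $C$, depending only on $X$, such that for all $K$ and $w$ each of the numbers $\swk(w)$, $\swas(w)$, $d(w)$ is at most $C$ times any other. Each is either zero or at least $1/C$. They vanish if and only if the $K$-point $w$ of the stack $[X/\GL_n]$ extends to a root stack of $\Spec A$.
\end{thmA}

Now let $G$ be a smooth affine group scheme over $\zz$ such that $G^0$ is reductive and $G/G^0$ is finite. Finite groups and split reductive groups are examples. For a $G$-torsor $T$ over $K$, define $\swk(T)$ and $\swas(T)$ as above, using the extensions that split $T$. For cyclic $G$, the first is Kato's Swan conductor (\ref{kato}). Call $T$ \emph{tame} if a tamely ramified extension splits it. Call two valuation-preserving embeddings $f,g\colon K\to L$ \emph{$r$-close} if $v(f(x)/g(x)-1)\geq r$ for all $x\in K^*$.

\begin{thmB}
There is a constant $C$, depending only on $G$, with the following properties.
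\begin{enumerate}
\item For all $K$ and $T$, we have $C^{-1}\swas(T)\leq\swk(T)\leq C\,\swas(T)$.
\item Both conductors vanish if $T$ is tame. Otherwise both are at least $1/C$.
\item Suppose $K$ has characteristic $p$. Let $r(T)$ be the infimum of the $r>0$ such that, for all $r$-close embeddings $f,g\colon K\to L$, the torsors $f_*T$ and $g_*T$ are isomorphic over a tame extension of $L$. Then
\[\swas(T)\leq r(T)\leq C\,\swas(T).\]
\item Let $S$ be a regular noetherian scheme, $D=\bigcup D_i$ a strict normal crossings divisor, and $T$ a $G$-torsor on $S-D$. Let $T_i$ be its restriction to the completed function field along $D_i$. If $\varphi\colon\Spec A\to S$ sends the generic point into $S-D$, then
\[\swas(\varphi^*T)\leq C\sum_i v(\varphi^*D_i)\,\swas(T_i).\]
In particular, if every $T_i$ is tame, so is $\varphi^*T$.
\end{enumerate}
\end{thmB}

Thus a torsor is tame exactly when principal units are universally products of norms from its splitting fields. For finite groups, the last assertion of (4) follows from Abhyankar's lemma. Part (3) is in the spirit of the description of Kato's filtration on Brauer groups in \cite{BN}. The constant in (1) cannot be taken to be $1$, even for $G=(\zz/p)^2$ (\ref{example}). The constants we obtain are not explicit, and we do not prove that the two conductors are rational numbers.

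The idea is as follows. If a Galois extension $E$ reduces $w$, the integral models of $w$ form a convex, Galois-stable set of norms on $E^n$. This gives an almost invariant norm. It need not come from $K^n$, but we show that its distance from the norms that do is bounded by a multiple of the conductor of $E/K$. Distances of this kind were studied by Rousseau \cite{Rou}. What matters here is that the bound depends neither on $[E:K]$ nor on the residue field. To achieve this we adapt Borger's idea, and perfect the residue field in all directions but one. Conversely, a model with a small pole becomes integral over any field in which certain equations have approximate solutions. We show that approximate solutions always exist in extensions of small conductor. Minimal models with weights, and convexity on spaces of norms, appear in \cite{Bur,Kol,GO}.

Section~\ref{sec-fields} contains the estimates for field extensions, and section~\ref{sec-pole} the basic properties of the pole order. Theorem~A is proved in sections~\ref{sec-as} and~\ref{sec-kato}, and Theorem~B in sections~\ref{sec-torsors}--\ref{sec-nc}. The last section compares our definition with Kato's.

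\section*{Conventions}

A \emph{local field} is a field $K$ complete for a discrete valuation $v$ with values in $\qq$. From now on $v$ need not be normalized, and all conductors are measured by $v$. We write $A_K$ for the valuation ring, $\pi_K$ for a uniformizer, $\bar K$ for an algebraic closure, and $\bar A$ for its valuation ring. An \emph{extension} of $K$ is a local field containing $K$ whose valuation extends $v$. Tame extensions are finite. The valuation of a vector is the least valuation of its entries. Residue fields have characteristic $p>0$, except where noted in section~\ref{sec-nc}.

The letter $C$ denotes a positive integer depending only on $X$ and its coordinates, or on $G$. It may grow from one occurrence to the next.

\section{Field extensions}\label{sec-fields}

We first recall the facts we need from \cite{AS}.

\subsection{}\label{as}
Let $E/K$ be finite and separable, and write $A_E=A_K[Z_1,\dots,Z_m]/I$. For rational $a>0$, let $\cU^a$ be the affinoid in the unit polydisc where $v(f)\geq a$ for all $f\in I$. Let $b(E/K)$ be the infimum of the $a$ for which the $[E:K]$ zeros of $I$ lie in distinct geometric components of $\cU^a$. This is the largest non-logarithmic ramification break, and it is independent of the presentation. Let $c(E/K)\geq0$ be the largest logarithmic break. We use the following properties.
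\begin{enumerate}
\item[(a)] $c(E/K)\leq b(E/K)\leq c(E/K)+v(\pi_K)$.
\item[(b)] $c(E/K)$ vanishes if and only if $E/K$ is tame. It is unchanged when $E$ is replaced by its Galois closure or by a tame extension. If $K'/K$ is tame, then $c(EK'/K')=c(E/K)$.
\item[(c)] $b(EK'/K')\leq b(E/K)$ for every extension $K'/K$.
\end{enumerate}
The first two follow from \cite[3.15]{AS}. For the third, complete generators of $A_E$ to generators of $A_{EK'}$. The affinoid of $EK'/K'$ then maps to the base change of $\cU^a$.

\subsection{}\label{different}
Let $E/K$ be finite, not necessarily separable, and present $A_E$ as above. Let $P$ be the completion of $A_K[Z]$ at the maximal ideal containing $I$. Since $P$ and $A_E$ are regular, $A_E=P/(F_1,\dots,F_m)$ for some $F_i\in I$. The discriminant of a finite flat complete intersection is the norm of its Jacobian determinant \cite[Appendix]{MR}. For separable $E/K$, the valuation $\df(E/K)$ of the different is therefore $v(\det(\partial F_i/\partial Z_j))$. It is also the length of $\Omega^1_{A_E/A_K}$, where $A_E/x$ is given length $v(x)$.

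Following Hyodo \cite{Hyo}, put
\[\delta(E/K)=\min_{x\in E^*}\bigl(v(\Tr\,x)-v(x)\bigr).\]
Thus some $y\in E$ has trace $1$ and valuation $-\delta(E/K)$. The function $\delta$ is subadditive in towers and vanishes on tame extensions. The trace maps the inverse different onto $A_K$, so
\begin{equation}\label{eq-delta}
\df(E/K)-v(\pi_K)\leq\delta(E/K)\leq\df(E/K).
\end{equation}

\begin{lemma}\label{separate}
Let $E=K(z)$ be finite and separable, with $z\in A_E^m$, and let $\Phi$ be a tuple of polynomials over $A_K$ vanishing at $z$. Let $\eta,a$ be positive rational numbers. Suppose that $v(z'-z)<\eta$ for every other conjugate $z'$ of $z$, and that $v(\Phi(z+u))<a$ for every $u\in\bar A^m$ with $v(u)=\eta$. Then $b(E/K)\leq a$.
\end{lemma}
\begin{proof}
Complete $z$ to a system of generators of $A_E$, and let $Z$ denote the first $m$ coordinates. No point of $\cU^a$ has $v(Z-z)=\eta$. So $\cU^a$ is geometrically the disjoint union of the loci $v(Z-z)\geq\eta$ and $v(Z-z)\leq\eta$, which are finite unions of rational subdomains. This separates $z$ from its other conjugates. Now apply the Galois action.
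\end{proof}

\begin{lemma}\label{b-d}
Let $E/K$ be finite and separable. Then $b(E/K)\leq2\df(E/K)$. If $m$ elements generate the $A_K$-algebra $A_E$, then $\df(E/K)\leq m\,b(E/K)$.
\end{lemma}
\begin{proof}
Let $z$ be the tuple of generators, let $J$ be the Jacobian matrix of $F$ at $z$, and put $\df=v(\det J)$. If $u\neq0$ and $v(u)>\df$, then $v(Ju)\leq v(u)+\df<2v(u)$. Hence $v(F(z+u))\leq v(u)+\df$. The first assertion follows from \ref{separate}, with any $\eta>\df$ and $a>\eta+\df$.

For the second (compare \cite[\S7]{AS}), note that $P$ is free of rank $[E:K]$ over $A_K[[F_1,\dots,F_m]]$. So $F$ makes $\cU^a$ finite and flat of degree $[E:K]$ over the polydisc $\{v\geq a\}$. If $a>b(E/K)$, each geometric component has degree one. The inverse of $F$ on the component of $z$ is then given by power series bounded by $1$ on this polydisc. Their linear coefficients, which are the entries of $J^{-1}$, have valuation at least $-a$. Therefore $\df\leq ma$.
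\end{proof}

The next two propositions are the main estimates.

\begin{prop}\label{disc}
Let $E/K$ be finite and Galois. Suppose $z\in E$ satisfies $v(\sigma z-z)\geq\rho$ for all $\sigma\in\Gal(E/K)$. Then there is an $a\in K$ with
\[v(z-a)\geq\rho-2c(E/K).\]
\end{prop}
\begin{proof}
We may assume $z\notin K$. Then $v(z-a)$ attains a maximum on $K$. We first prove the statement with $b=b(E/K)$ in place of $c(E/K)$. After a translation, the maximum is attained at $a=0$. We may assume $v(z)<\rho$.

We construct an extension $K'/K$ of ramification index one with two properties: its residue field $k'$ satisfies $[k':k'^p]\leq p$, and $v(z-a')\leq v(z)$ for all $a'\in K'$. Let $k$ be the residue field of $K$.

If $v(z)\notin v(K^*)$, take $k'$ to be the perfection of $k$. Otherwise, scale $z$ to be a unit. Its residue $\bar z$ is not in $k$. All conjugates of $z$ have the same residue, so $\bar z$ is purely inseparable over $k$. Thus $\bar z^{p^j}=\beta\in k-k^p$ for some $j\geq1$. Complete $\beta$ to a $p$-basis of $k$, and obtain $k'$ by adjoining all $p$-power roots of its other members. Then $\{\beta\}$ is a $p$-basis of $k'$, and so $\bar z\notin k'$. In both cases, $K'$ is obtained by adjoining compatible roots of lifts of the basis elements concerned, and completing.

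Put $E'=EK'$. Every finite extension of $k'$ is simple, so $A_{E'}$ has two generators over $A_{K'}$. By \ref{b-d} and \ref{as}(c), we have $\df(E'/K')\leq2b$. Choose $y\in E'$ of trace $1$ with $v(y)\geq-2b$. Then
\[\Tr_{E'/K'}(yz)-z=\sum_\sigma\sigma(y)(\sigma z-z)\]
has valuation at least $\rho-2b$. Hence $v(z)\geq\rho-2b$, as required.

Now apply this over a tame extension $K_1/K$. We obtain $a_1\in K_1$ with
\[v(z-a_1)\geq\rho-2c(E/K)-2v(\pi_{K_1}).\]
Every $K$-conjugate of $a_1$ satisfies the same inequality. So does $\Tr_{K_1/K}(y_1a_1)\in K$, where $y_1\in A_{K_1}$ has trace $1$. Finally, let $v(\pi_{K_1})$ tend to $0$.
\end{proof}

Homomorphisms like those in the next proposition were used by Fontaine \cite{Fon} to bound ramification. Here it is the target whose ramification we control.

\begin{prop}\label{approx}
Let $E/K$ be any finite extension, and suppose $m$ elements generate the $A_K$-algebra $A_E$. Let $\varpi\in K^*$ satisfy $v(\varpi)>0$, and let $\eta>0$ be rational. Then there are a finite separable extension $E'/K$ and an $A_K$-algebra homomorphism $A_E\to A_{E'}/\varpi$ such that
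\[b(E'/K)\leq v(\varpi)+\eta\quad\text{and}\quad\df(E'/K)\leq m\,v(\varpi).\]
\end{prop}
\begin{proof}
Write $A_E=P/(F)$ as in \ref{different}. Choose $q=p^s$ so large that
\begin{equation}\label{eq-binom}
v\Bigl(\tbinom qi\Bigr)+(i-1)\eta>v(\varpi)\qquad(1\leq i\leq q).
\end{equation}
This is possible because $p^{s-j}$ divides $\binom qi$ when $p^j$ exactly divides $i$. Put
\[\Phi_i(Y)=F_i(Y_1^q,\dots,Y_m^q)-\varpi Y_i,\qquad P'=P[Y]/(Y_i^q-Z_i),\qquad B=P'/(\Phi).\]
The ring $P'$ is finite and free over $P$, and $\Phi\equiv F\bmod\pi_K$. So $\pi_K,\Phi_1,\dots,\Phi_m$ is a regular sequence, and $B$ is a non-zero finite flat $A_K$-algebra.

The Jacobian matrix of $\Phi$ is congruent to the scalar $-\varpi$ modulo $q$. Its determinant therefore has valuation $m\,v(\varpi)$ at every $\bar A$-point. Hence $B\otimes K$ is a product of separable extensions $E_j$. Comparing the discriminant of $B$ with that of its normalization gives
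\[\sum_j[E_j:K]\,\df(E_j/K)\leq\sum_j[E_j:K]\,m\,v(\varpi).\]
Let $E'$ be a factor with $\df(E'/K)\leq m\,v(\varpi)$, and let $y$ be the image of $Y$ in it. Then $E'=K(y)$. The map $P\to A_{E'}$ sends $F_i$ to $\varpi y_i$, and so induces $A_E\to A_{E'}/\varpi$.

By (\ref{eq-binom}), we have $v(\Phi(y+u))=v(\varpi)+v(u)$ whenever $v(u)\geq\eta$. Now \ref{separate} gives the bound on $b(E'/K)$.
\end{proof}

\section{The pole order}\label{sec-pole}

\subsection{}\label{coords}
Let $\Delta\subset\GL_n$ be the diagonal torus. Choose finitely many generators $x_j$ of the coordinate ring of $X$ that span a $\GL_n$-stable $R$-submodule and are eigenvectors for $\Delta$. Write $x_j(\tau w)=\chi_j(\tau)x_j(w)$. For $w\in X(\bar K)$ and $g\in\GL_n(\bar K)$, put
\[h(w)=\max\bigl(0,\max_j-v(x_j(w))\bigr),\qquad h(g)=\max\bigl(0,-v(g),-v(g^{-1})\bigr).\]
Then $w$ is integral if and only if $h(w)=0$, and $h(gw)=h(w)$ for $g\in\GL_n(\bar A)$. The action is given by polynomials over $R$, so
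\begin{equation}\label{eq-height}
h(gw)\leq C\bigl(h(g)+h(w)\bigr).
\end{equation}
If $\tau\in\Delta(\bar K)$ has entries of valuation $t=(t_1,\dots,t_n)\in\qq^n$, then
\begin{equation}\label{eq-linear}
h(\tau w)=\max\Bigl(0,\max_j\bigl(-v(x_j(w))-\langle\chi_j,t\rangle\bigr)\Bigr).
\end{equation}
For $w\in X(K)$, define
\[d(w)=\inf\{h(\tau\gamma w)\mid\gamma\in\GL_n(K),\ \tau\in\Delta(\bar K)\}.\]
This number cannot increase under extension of $K$.

\subsection{}\label{norms}
For $g\in\GL_n(\bar K)$, let $\nu_g$ be the additive norm $x\mapsto v(g^{-1}x)$. For a finite extension $E/K$, let $\cN(E)$ be the set of norms $\nu_{\gamma\tau}$ with $\gamma\in\GL_n(E)$ and $\tau\in\Delta(\bar K)$. Restriction identifies it with the set of $\qq$-valued norms on $E^n$.

Any two such norms have a common orthogonal basis in $E^n$ \cite{GI}. Their values on this basis define their Euclidean distance and their midpoint. These are independent of the basis, and the midpoint $\mu$ of $\nu$ and $\nu'$ satisfies the Bruhat--Tits inequality \cite[3.2.1]{BT}
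\begin{equation}\label{eq-cn}
\mathrm{dist}(\mu,\nu'')^2\leq\tfrac12\mathrm{dist}(\nu,\nu'')^2+\tfrac12\mathrm{dist}(\nu',\nu'')^2-\tfrac14\mathrm{dist}(\nu,\nu')^2.
\end{equation}
The number $h(w,\nu_g)=h(g^{-1}w)$ depends only on $w$ and $\nu_g$. By (\ref{eq-linear}), it is a convex function of the norm. Its infimum on $\cN(K)$ is $d(w)$.

\begin{lemma}\label{discrete}
There is a positive integer $N$, depending only on $X$ and its coordinates, such that $Nd(w)\in v(K^*)$. The infimum defining $d(w)$ is attained.
\end{lemma}
\begin{proof}
Fix $\gamma$. By (\ref{eq-linear}), minimizing $h(\tau\gamma w)$ over $\tau$ is a linear program that is bounded below. Its constant terms lie in $v(K^*)$. Its matrix is one of finitely many integer matrices, according to which $x_j(\gamma w)$ vanish. So the minimum is attained, and it lies in $N^{-1}v(K^*)$ for a fixed $N$. A set of non-negative numbers in this group has a least element.
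\end{proof}

\begin{lemma}\label{bounded}
Suppose some finite extension reduces $w\in X(K)$. Then there are an extension $E/K$ of degree at most $C$ and a matrix $g\in\GL_n(E)$ such that $gw$ is integral and $h(g)\leq C\,h(w)$.
\end{lemma}
\begin{proof}
Choose $g$ over $\bar K$ with $gw$ integral, and write $g=k_1\tau k_2$ with $k_i\in\GL_n(\bar A)$ and $\tau$ diagonal. Then the system of inequalities
\[\langle\chi_j,t\rangle\geq-v(x_j(k_2w))\]
has a solution, and $t=0$ violates each of them by at most $h(w)$. By Hoffman's bound \cite{Hof}, the distance from a point to the solution set of a consistent system of linear inequalities is at most a constant, depending only on the matrix, times the largest violation. So there is a rational solution with all $|t_i|\leq C\,h(w)$. This gives a matrix $g$ over $\bar K$ with the two required properties.

It remains to bound the degree. Choose $\alpha\in K$ with $v(\alpha)=C\,h(w)$. The conditions that $gw$, $\alpha g$ and $\alpha g^{-1}$ be integral form a fixed quantifier-free formula of valued fields, with parameters in $K$. Suppose there were examples $(K_i,w_i,\alpha_i)$ having no solution of degree at most $i$, and take an ultraproduct $K_\infty$ of the $K_i$. The formula has a solution in the ultraproduct of the $\bar K_i$. Algebraically closed non-trivially valued fields are model complete \cite{Rob}, so it has a solution algebraic over $K_\infty$. By \L o\'s's theorem, infinitely many of the examples then have solutions of bounded degree. This is a contradiction.
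\end{proof}

\section{The proof: the Abbes--Saito conductor}\label{sec-as}

In this section and the next, $w\in X(K)$ is reduced by some finite extension.

\begin{prop}\label{lower}
We have $d(w)\leq C\,\swas(w)$.
\end{prop}
\begin{proof}
Let $E/K$ be a finite separable extension that reduces $w$, and put $c=c(E/K)$. By \ref{as}(b), we may assume it is Galois, with group $\Gamma$. The set
\[\cM=\{\nu\in\cN(E)\mid h(w,\nu)=0\}\]
is non-empty, stable under $\Gamma$, and closed under midpoints.

Fix $\nu_0\in\cM$ and $\eps>0$. The function $Q(\nu)=\max_\sigma\mathrm{dist}(\nu,\sigma\nu_0)^2$ is $\Gamma$-invariant. Choose $\nu\in\cM$ at which it is within $\eps^2/4$ of its infimum on $\cM$. Applying (\ref{eq-cn}) to the midpoint of $\nu$ and $\sigma\nu$ gives $\mathrm{dist}(\nu,\sigma\nu)\leq\eps$. Hence
\[|\nu(\sigma x)-\nu(x)|\leq\eps\qquad(0\neq x\in E^n,\ \sigma\in\Gamma).\]

Call independent vectors $e_1,\dots,e_i\in K^n$ \emph{$\theta$-orthogonal} if
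\[\nu\Bigl(\sum_j a_je_j\Bigr)\leq\min_j\nu(a_je_j)+\theta\qquad\text{for all }a_j\in E.\]
A single non-zero vector is $0$-orthogonal. Suppose $e_1,\dots,e_{i-1}$ are $\theta$-orthogonal, with $i\leq n$, and let $V$ be their $E$-span. Choose $e\in K^n-V$, and choose $z=\sum z_je_j\in V$ to maximize $\rho=\nu(e-z)$. Then $\nu(e-\sigma z)\geq\rho-\eps$, and so $\nu(\sigma z-z)\geq\rho-\eps$. It follows that
\[v(\sigma z_j-z_j)+\nu(e_j)\geq\rho-\eps-\theta\]
for all $j$ and $\sigma$. Put $\theta'=\theta+\eps+2c$. By \ref{disc}, there are $a_j\in K$ such that $v(z_j-a_j)+\nu(e_j)\geq\rho-\theta'$. The vector $e_i=e-\sum a_je_j$ lies in $K^n$ and satisfies $\nu(e_i)\geq\rho-\theta'$.

Let $x=ae_i+y$ with $a\in E$ and $y\in V$. By the maximality of $\rho$,
\[\nu(x)\leq v(a)+\rho\leq\nu(ae_i)+\theta'.\]
Consequently $\nu(y)\geq\nu(x)-\theta'$ as well. So $e_1,\dots,e_i$ are $(\theta+\theta')$-orthogonal.

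By induction, $K^n$ has a $\theta$-orthogonal basis with $\theta=2^{n-1}(2c+\eps)$. Let $\nu'\in\cN(K)$ be the norm that makes this basis orthogonal and agrees with $\nu$ on it. Then $|\nu-\nu'|\leq\theta$ on $E^n$. Using a common orthogonal basis, we see that the same holds on $\bar K^n$. If $\nu=\nu_g$ and $\nu'=\nu_{g'}$, this says that $h(g'^{-1}g)\leq\theta$. Since $g^{-1}w$ is integral, (\ref{eq-height}) gives
\[d(w)\leq h(g'^{-1}w)\leq C\theta.\]
Let $\eps$ tend to $0$.
\end{proof}

\begin{prop}\label{upper}
For every $\eps>0$, some finite separable extension $E'/K$ reduces $w$ and satisfies
\[c(E'/K)\leq C(d(w)+\eps)\quad\text{and}\quad\delta(E'/K)\leq C(d(w)+\eps).\]
In particular, $\swas(w)\leq C\,d(w)$.
\end{prop}
\begin{proof}
Choose $\gamma$ and $\tau$ with $h(\tau\gamma w)=d(w)$. The value groups of the fields $K(\pi_K^{1/m})$ with $p\nmid m$ have dense union. So, by (\ref{eq-linear}), there are such a field $K_1$, a point $w_1\in\GL_n(K_1)w$, and a positive $H\in v(K_1^*)$ with
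\begin{equation}\label{eq-tame-model}
h(w_1)\leq H\leq d(w)+\eps.
\end{equation}
Apply \ref{bounded} to $w_1$. We obtain $E/K_1$ of bounded degree, $g\in\GL_n(E)$, and $\alpha\in K_1$ with $v(\alpha)=CH$, such that $gw_1$, $\alpha g$ and $\alpha g^{-1}$ are integral. There are an integer $e\geq1$, depending only on $X$ and its coordinates, and polynomials $Q_j$ over $A_{K_1}$, such that
\[\alpha^e x_j(g'w_1)=Q_j(\alpha g',\alpha g'^{-1})\]
for all invertible matrices $g'$.

Apply \ref{approx} to $E/K_1$, with $\varpi=\alpha^{e+2}$ and $\eta=H$. Lift the images of $\alpha g$ and $\alpha g^{-1}$ to matrices $U$ and $V$ over $A_{E'}$. Then $Q_j(U,V)\equiv0\bmod\alpha^e$, and $UV=\alpha^2W$ with $W\equiv1\bmod\alpha^e$. Replacing $V$ by $VW^{-1}$ preserves the first congruence and makes $UV=\alpha^2$. So $g'=U/\alpha$ is invertible and $g'w_1$ is integral. Thus $E'$ reduces $w$.

The number of generators of $A_E$ is at most $[E:K_1]$, which is bounded. Therefore $b(E'/K_1)$ and $\df(E'/K_1)$ are at most $CH$. Since $K_1/K$ is tame, the result follows from \ref{as} and \ref{different}.
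\end{proof}

\section{The proof: Kato's conductor}\label{sec-kato}

\begin{prop}\label{norm-upper}
Let $E/K$ be finite and separable, and let $L$ be any extension of $K$. If $x\in L$ and $v(x)>2\delta(E/K)$, then $1+x$ is a norm from $E\otimes_KL$. Consequently, $\swk(w)\leq C\,d(w)$.
\end{prop}
\begin{proof}
Put $\delta=\delta(E/K)$, and choose $y\in E$ of trace $1$ and valuation $-\delta$. Then
\[\Nm(1+sy)=1+s+\sum_{j\geq2}e_js^j,\qquad v(e_j)\geq-j\delta.\]
The map $s\mapsto x-\sum_{j\geq2}e_js^j$ is a contraction of $\{s\in L\mid v(s)\geq v(x)\}$. Its fixed point satisfies $\Nm(1+sy)=1+x$. The last assertion follows from \ref{upper}.
\end{proof}

For the reverse inequality we test, as Kato does, a single unit of the form $1+\varpi t$. Write $K\{t\}$ for the completion of $K(t)$ for the Gauss valuation. Let $\partial$ denote the continuous derivation $d/dt$, and also its extension to any finite separable extension of $K\{t\}$.

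\begin{lemma}\label{gauss}
Let $E/K\{t\}$ be finite and separable, and let $y\in E^*$. Then there is an $s\in A_E$ such that the closure of $K(s)$ in $E$ is a Gauss field $K\{s\}$, the extension $E/K\{s\}$ is finite and separable, and
\[\df(E/K\{s\})\leq v\bigl(\Tr_{E/K\{t\}}(\partial y/y)\bigr)+2v(\pi_K).\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the module of continuous differentials of $A_E$ over $A_K$. It is finitely generated, and $\Omega/A_E\,dt$ is the module of differentials of $A_E$ over $A_{K\{t\}}$. So the linear map $\Omega\to E$ induced by $\partial$ has kernel the torsion submodule. Let $\ell$ be its length. The image is generated by $\partial s$ for some $s\in A_E$, and $v(\partial s)\leq v(\partial t)=0$. Computing the length of $\Omega/A_E\,dt$ gives
\[\df(E/K\{t\})=\ell-v(\partial s).\]

Replacing $s$ by $s+t^p$ does not change $v(\partial s)$. We may therefore assume that the residue of $s$ is transcendental over the residue field of $K$. Then $v$ is the Gauss valuation on $K(s)$. The extension $E/K\{s\}$ has finite residue degree and ramification index, so it is finite. Its module of differentials $\Omega/A_E\,ds$ has length $\ell$. Hence it is separable, and $\df(E/K\{s\})=\ell$.

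Writing $y$ as a unit times a power of $\pi_E$ shows that $v(\partial y/y)\geq v(\partial s)-v(\pi_E)$. By (\ref{eq-delta}), the trace of $\partial y/y$ has valuation at least
\[\bigl(v(\partial s)-v(\pi_E)\bigr)+\bigl(\ell-v(\partial s)-v(\pi_K)\bigr)\geq\ell-2v(\pi_K).\qedhere\]
\end{proof}

\begin{prop}\label{norm-lower}
We have $\swas(w)\leq C\,\swk(w)$.
\end{prop}
\begin{proof}
Let $r>\swk(w)$. Choose a tame extension $K_1/K$ and $\varpi\in K_1$ with
\[\swk(w)<v(\varpi)<r-2v(\pi_{K_1}).\]
Then $1+\varpi t=\prod_i\Nm(y_i)$, where the $y_i$ lie in finite separable extensions $E_i$ of $K_1\{t\}$ that reduce $w$. Taking logarithmic derivatives gives
\[\frac{\varpi}{1+\varpi t}=\sum_i\Tr(\partial y_i/y_i).\]
One of the terms has valuation at most $v(\varpi)$. By \ref{gauss}, the corresponding field $E$ satisfies $\df(E/K_1\{s\})<r$ for some $s$. By \ref{b-d}, we have $c(E/K_1\{s\})<2r$. Applying \ref{lower} over $K_1\{s\}$, we find $\gamma\in\GL_n(K_1\{s\})$ and $\tau\in\Delta(\bar K)$ with $h(\tau\gamma w)\leq Cr$.

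This is an open condition on $\gamma$, so we may assume $\gamma\in\GL_n(K_1(s))$. Consider the non-zero rational functions among the entries of $\gamma$, its determinant, and the $x_j(\gamma w)$. Choose an integral element $a$ in a finite unramified extension $K_2/K_1$ whose residue avoids a suitable finite set. Then the value of each of these functions at $s=a$ has valuation equal to its Gauss valuation. So $w$ has pole order at most $Cr$ over $K_2$. By \ref{upper} and \ref{as}(b), we conclude that $\swas(w)\leq Cr$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The inequalities follow from \ref{lower}, \ref{upper}, \ref{norm-upper} and \ref{norm-lower}. The lower bound for non-zero values then follows from \ref{discrete}.

Also by \ref{discrete}, we have $d(w)=0$ if and only if $\lambda(\varpi)\gamma w$ is integral for some $\gamma\in\GL_n(K)$, some cocharacter $\lambda$ of $\Delta$, and some root $\varpi=\pi_K^{1/m}$. Such a point is a map $\Spec A_K[\varpi]\to X$ that is equivariant for $\mu_m$, acting on $X$ through $\lambda$. It defines a map from the root stack $[\Spec A_K[\varpi]/\mu_m]$ to $[X/\GL_n]$ extending $w$.

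Conversely, a vector bundle on the root stack is a $\zz/m$-graded finite free $A_K[\varpi]$-module. It has a homogeneous basis by Nakayama's lemma. So every extension of $w$ has the form above.
\end{proof}

\section{Torsors}\label{sec-torsors}

\subsection{}\label{dictionary}
Let $G$ be as in the introduction, and choose a closed embedding $G\subset\GL_n$ over $\zz$. The quotient $X=\GL_n/G$ is smooth and of finite type. It is affine because $G$ is geometrically reductive \cite[\S9]{Alper}. Let $o\in X$ be the base point. Sending $w$ to $\{g\mid go=w\}$ identifies the $\GL_n(K)$-orbits in $X(K)$ with the isomorphism classes of $G$-torsors over $K$. If $w$ corresponds to $T$, put $d(T)=d(w)$.

An extension that splits $T$ reduces $w$. Conversely, if $L$ reduces $w$, then $T$ extends to a smooth torsor over $A_L$. It is therefore split by an unramified extension of $L$.

\begin{prop}\label{tame}
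If $d(T)=0$, then $T$ is tame.
\end{prop}
\begin{proof}
As above, we may choose $w$ so that $w'=\lambda(\varpi)w$ is integral, where $\varpi^m=\pi_K$. After a tame extension, $m$ is a power of $p$. A smooth variety over a henselian discretely valued field has a point if it has one over the completion. So we may also assume that the residue field $k$ is separably closed. We show that $T$ is then trivial.

Let $B=A_K[\varpi]$, and let $\mathcal T=\{g\mid go=w'\}$. This is a smooth affine $B$-scheme. Choose $g_0\in\mathcal T(k)$. The closed point of $\Spec B$ is fixed by $\mu_m$, so
\[\lambda(\zeta)g_0=g_0\psi(\zeta)\]
for a homomorphism $\psi\colon\mu_m\to G_k$.

The image of $\psi$ lies in a torus. Indeed, it is connected and of multiplicative type. Its connected centralizer $H$ is therefore smooth and contains it. If $H_0$ is a maximal torus of $H$, the image lies in $Z_H(H_0)$, and $Z_H(H_0)/H_0$ is unipotent. So the image lies in $H_0$. This torus is split, and hence $\psi$ extends to a cocharacter of $G_k$. The scheme of cocharacters is smooth \cite[XI 4.2]{SGA3}, so this lifts to a cocharacter $\psi$ of $G$ over $A_K$.

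Let $\mu_m$ act on $\mathcal T$ by $(\varpi,g)\mapsto(\zeta\varpi,\lambda(\zeta)g\psi(\zeta)^{-1})$. Then $g_0$ is an equivariant section over $B/\varpi$. The lifts of an equivariant section from $B/\varpi^j$ to $B/\varpi^{j+1}$ form an affine space over $k$ with an affine action of $\mu_m$. There is a fixed point, since $\mu_m$ is linearly reductive. In the limit we obtain $g\in\GL_n(B)$ with
\[go=w'\quad\text{and}\quad g(\zeta\varpi)=\lambda(\zeta)g(\varpi)\psi(\zeta)^{-1}.\]
The matrix $\lambda(\varpi)^{-1}g\psi(\varpi)$ is $\mu_m$-invariant, so it lies in $\GL_n(K)$. It sends $o$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem B, (1) and (2)]
By \ref{dictionary} and \ref{as}(b), we have $\swas(T)=\swas(w)$ and $\swk(T)\geq\swk(w)$. Replacing the field $E'$ of \ref{upper} by an unramified extension does not increase $\delta(E'/K)$. So \ref{norm-upper} also gives $\swk(T)\leq C\,d(w)$. Part (1) now follows from Theorem~A.

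If $T$ is tame, then $\swas(T)=0$. If it is not, then $d(w)>0$ by \ref{tame}, and Theorem~A gives the lower bound in (2).
\end{proof}

\section{Nearby embeddings}\label{sec-close}

In this section, $X=\GL_n/G$ and $K$ has characteristic $p$.

\begin{lemma}\label{newton}
Let $L$ be a local field, and let $H\in v(L^*)$ be positive. Suppose $w',w''\in X(L)$ satisfy $h(w'),h(w'')\leq H$ and $v(x_j(w')-x_j(w''))>CH$ for all $j$. Then $w''\in\GL_n(L)w'$.
\end{lemma}
\begin{proof}
The map $(g,x)\mapsto(gx,x)$ from $Y=\GL_n\times X$ to $X\times X$ is smooth. We must lift $(w'',w')$ to $Y(L)$. Cover $Y$ by finitely many principal open sets $Y_f$, each presented over $X\times X$ by equations $F_1=\dots=F_b=0$ in variables $U_i$, with an invertible $b\times b$ Jacobian minor $J$.

Put $y=(1,w')$. The functions $f$ generate the unit ideal, so $v(f(y))\leq CH$ for one of them. In that chart, $U_i(y)$ and $J(y)^{-1}$ have valuation at least $-CH$. Rescale the variables and equations by bounded powers of an element of valuation $H$. Then the equations of the fibers over $(w',w')$ and $(w'',w')$ are integral, as is $U(y)$, and the minor at $y$ still has valuation at most $C_1H$, with $C_1$ depending only on $G$.

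If the constant in the statement is large enough, the two systems of equations agree to valuation greater than $2C_1H$. Newton's lemma then gives a solution of the second.
\end{proof}

\begin{proof}[Proof of Theorem B (3)]
Let $f,g\colon K\to L$ be $r$-close. Choose $K_1=K(\pi_K^{1/m})$, $w_1$ and $H$ as in (\ref{eq-tame-model}). After a tame extension of $L$, we can extend $f$ to $K_1$. Extend $g$ by
\[g(\pi_K^{1/m})=f(\pi_K^{1/m})\bigl(g(\pi_K)/f(\pi_K)\bigr)^{1/m},\]
using the root congruent to $1$. The extended embeddings are still $r$-close. So the coordinates of $f(w_1)$ and $g(w_1)$ agree to valuation $r-H$. If $r>(C+1)H$, these points define isomorphic torsors, by \ref{newton}. Hence $r(T)\leq C\,d(T)$, and \ref{lower} gives the upper bound.

Now let $r>r(T)$, and let $\eps>0$ be rational. Choose a tame extension $K_1/K$ with $v(\pi_{K_1})<\eps$, and $\varpi\in K_1$ with $r+\eps\leq v(\varpi)\leq r+2\eps$. Let $E/K_1$ be a finite extension splitting $T$. By \ref{approx}, there is an $A_{K_1}$-algebra homomorphism $A_E\to A_{E'}/\varpi$ with $c(E'/K)\leq r+3\eps$.

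The ring $A_E$ is a power series ring over a field, so it is formally smooth over $\mathbf F_p$ for its adic topology. The homomorphism therefore lifts to a local ring homomorphism $f\colon A_E\to A_{E'}$. On $A_{K_1}$, it is congruent to the inclusion modulo $\varpi$. So $f$ is injective and preserves valuations, and its restriction to $K$ is $r$-close to the inclusion $K\subset E'$.

The torsor $f_*T$ is trivial, because $f$ is defined on $E$. Hence a tame extension of $E'$ splits $T$, and $\swas(T)\leq r+3\eps$.
\end{proof}

\section{Normal crossings}\label{sec-nc}

We now allow residue characteristic zero as well. In that case all conductors are zero. So are all pole orders: \ref{disc} holds with $c=0$ by averaging, and the proof of \ref{lower} applies.

\begin{lemma}\label{surface}
Let $O$ be a regular local ring of dimension two, with parameters $x,y$. Let $T$ be a $G$-torsor over $O[1/xy]$, with pole orders $d_x$ and $d_y$ for the valuations $\mathrm{ord}_x$ and $\mathrm{ord}_y$.
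\begin{enumerate}
\item The pole order of $T$ along the exceptional divisor of the blow-up of the closed point is at most $d_x+d_y$.
\item If $T$ is given over $O[1/x]$, its restriction to $y=0$ has pole order at most $d_x$ at $x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the projective $O[1/xy]$-module of rank $n$ associated with $T$. A basis of $V$ determines a point $w\in X(O[1/xy])$. Choose norms $\nu_x$ and $\nu_y$ on $V$ that attain the two pole orders. We claim that some basis of $V$ is orthogonal for both.

Let $m$ be a common denominator of their values. The ring $O'=O[x^{1/m},y^{1/m}]$ is regular, local, two-dimensional, and graded by $(\zz/m)^2$. The elements of $V\otimes_OO'$ on which both extended norms are non-negative form a graded, finitely generated, reflexive $O'$-module. This module is free, and it has a homogeneous basis by Nakayama's lemma. Multiplying the basis vectors by monomials gives the required basis of $V$.

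Let $t,t'\in\qq^n$ be the values of the two norms on this basis. Each non-zero coordinate $x_j(w)$ lies in $x^{a_j}y^{b_j}O$, where
\[a_j+\langle\chi_j,t\rangle\geq-d_x,\qquad b_j+\langle\chi_j,t'\rangle\geq-d_y.\]
Its order along the exceptional divisor is at least $a_j+b_j$. Using the weights $t+t'$ in (\ref{eq-linear}) proves (1).

For (2), let $\nu_y$ be the norm of the lattice given by $T$ along $y=0$. After scaling by powers of $y$, the basis is a basis over $O[1/x]$. Then $x_j(w)\in x^{a_j}O$, and we may put $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem B (4)]
By Theorem~A, it suffices to prove
\[d(\varphi^*T)\leq\sum_i v(\varphi^*D_i)\,d(T_i).\]
Normalize $v$ so that $v(\pi_K)=1$. Let $O$ be the local ring of $S$ at the image of the closed point. By \cite[1.1]{AFH}, the map $O\to A_K$ factors as a flat local map $O\to P$ with regular closed fiber, followed by a surjection. The ring $P$ is regular, $D$ pulls back to a strict normal crossings divisor, and the pole orders do not increase.

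We may therefore assume that $S=\Spec P$, that $\varphi$ is a closed immersion, and that $D$ is defined by part of a regular system of parameters $y_1,\dots,y_l$. Let $d_i$ be an upper bound for the pole order along $y_i=0$. We show that $d(\varphi^*T)\leq\sum v(y_i)d_i$.

If no $y_i$ has $v(y_i)=1$, add a lift of $\pi_K$ to the list. The enlarged list is still part of a regular system of parameters. The torsor extends across the generic point of the new component, so its pole order there is zero. Thus we may assume $v(y_1)=1$.

If $l\geq2$, blow up $y_1=y_2=0$ and localize at the center of $\varphi$. This replaces $y_2$ by $y_2/y_1$, which we discard if it is a unit. By \ref{surface}(1), we may replace $d_1$ by $d_1+d_2$. The sum $\sum v(y_i)d_i$ is unchanged, while $\sum v(y_i)$ decreases. So we reach the case $l=1$.

Now the kernel of $P\to A_K$ is generated by elements that complete $y_1$ to a regular system of parameters. Set them equal to zero one at a time, applying \ref{surface}(2) at each step. This gives $d(\varphi^*T)\leq d_1$.
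\end{proof}

\section{Comparison with Kato's definition}

In this section $v$ is normalized.

\subsection{}\label{kato}
Let $T$ be the torsor of a character $\chi\in H^1(K,\qq/\zz)$, and let $s$ be the Swan conductor of $\chi$ in the sense of \cite{Kato}. An element $a\in L^*$ is a product of norms from splitting fields if and only if the symbol $\{\chi,a\}$ vanishes. By definition, $\{\chi,1+x\}=0$ whenever $v(x)>s$. If $s>0$, then $\{\chi,1+\pi_K^st\}\neq0$ over $K\{t\}$ \cite[6.3]{Kato}. Hence $\swk(T)=s$. In this case $\swk(T)=\swas(T)$, by \cite{KS}.

\subsection{}\label{example}
Equality fails for non-cyclic groups. Let $K=k((\pi))$, let $a,b\in k$ be $p$-independent, and let $T=\Spec E$ be the $(\zz/p)^2$-torsor
\[x^p-x=a\pi^{-p},\qquad y^p-y=b\pi^{-p}.\]
Every non-trivial character has conductor $p$, so $\swas(T)=p$. On the other hand, $A_E=A_K[\pi x,\pi y]$, the ramification index is one, and $\delta(E/K)=\df(E/K)=2(p-1)$. The same holds over $L=K_1\{t\}$ for any tame $K_1/K$.

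Suppose $1+\varpi t=\Nm(z)$, where $\varpi\in K_1$ has positive valuation and $z\in EL$. Since $\partial z/z$ is integral, logarithmic differentiation gives $v(\varpi)\geq2(p-1)$. Thus $\swk(T)\geq2(p-1)$, which exceeds $\swas(T)$ when $p>2$.

\end{document}
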